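\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\hp}{\widehat{p}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Minimal-Order Interpolatory Model Reduction of\\
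Parameterized Bilinear Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Projection methods can match the values, gradients and parameter Hessians of the subsystem transfer functions of a parametric bilinear system. The known subspace conditions are only sufficient, and they require many basis vectors. We give conditions for all subsystems and for parameter derivatives of every order $d$, and we determine their optimal size. For the standard choices of interpolation data, the least number of basis vectors that works for every system is an explicit weighted vertex cover number $\tau_d$. An interpolating reduced model of order at most $\tau_d$ always exists, with no invertibility hypothesis on the reduced pencil. For gradients and Hessians, no Petrov--Galerkin projection does better in the worst case. For every $d$, the same holds among projections of bounded norm, and among real projections that give a well-posed model at all parameter values. Without these restrictions, $\tau_d$ is still asymptotically optimal as the number of parameters grows.
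\end{abstract}

\section{Introduction}\label{sec:intro}

Optimization, design and uncertainty quantification call for many simulations of one dynamical system at different parameter values. When the state dimension is large, the system is replaced by a reduced model. An optimizer uses derivatives as well as values, so the reduced model should reproduce both. Each additional derivative enlarges the model, and it is natural to ask how much of this growth is unavoidable. See \cite{BGW15} for a survey of parametric model reduction.

We study this question for bilinear systems
\begin{equation}\label{fom}
E(p)\dot x(t)=A(p)x(t)+\sum_{j=1}^{\mu}N_j(p)x(t)\,\mathrm u_j(t)+B(p)\mathrm u(t),\qquad y(t)=C(p)x(t),
\end{equation}
with $n$ states, $\ell$ outputs and $m$ inputs, of which the first $\mu\ge1$ enter bilinearly. The matrices depend smoothly on $p\in\R^\nu$, $\nu\ge1$, and $E(p)$ is nonsingular for all $p$. We seek a system of the same form with $r$ states that interpolates the subsystem transfer functions of \eqref{fom}, with $r$ as small as possible.

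For \emph{non-parametric} bilinear systems, subsystem interpolation was developed in \cite{BS06,BD10} and interpolation of the Volterra series in \cite{FG15}. Petreczky, Wisniewski and Leth \cite{PWL16} index the matched moments by prefix-closed or suffix-closed sets of words, and we use the same kind of bookkeeping. The order needed for interpolation has been studied for non-parametric linear systems in \cite{GVV04}, and for moment matching of polynomial systems in \cite{HA25}.

For \emph{parametric} linear systems, two-sided moment matching appears in \cite{WMGG99}, and gradient and Hessian matching in \cite{BBBG11}. Carracedo Rodriguez, Gugercin and Borggaard \cite{CGB18} extended the latter to \eqref{fom}. They proved gradient matching for $q$ subsystems and Hessian matching for $q=2$, and they stated Hessian conditions for general $q$. These conditions prescribe
\begin{equation}\label{old}
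(\nu+2)\sum_{k=1}^q q^k\mu^{k-1}
\end{equation}
vectors in the two bases together. Benner, Gugercin and Werner \cite{BGW21} treated structured systems and matched first parameter derivatives with smaller subspaces. Tangential and polynomial variants are given in \cite{BGW23,GPB23}. These are all sufficient conditions, and we know of no matching lower bound for the parametric problem.

In this paper we obtain upper and lower bounds that agree. To the interpolation data and a derivative order $d$ we attach a number $\tau_d$. Theorem~\ref{thm:upper} shows that $\tau_d$ vectors, and a reduced order of at most $\tau_d$, always suffice. Theorem~\ref{thm:lower} and Corollary~\ref{cor:exact} show that the number of vectors is optimal for every $d$. They also show that the reduced order is optimal, among all projections if $d\le2$ and under either of two side conditions if $d\ge3$. The lower bounds do not assume that the bases are built from Krylov vectors. For example, let $\mu=1$ and let the Hessians of the first $q$ subsystems be matched. The exact answer is then
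\[
\tau_2=q(\nu+1)+\tfrac12q(q+1),
\]
whereas \eqref{old} is at least $(\nu+2)q^q$.

Section~\ref{sec:problem} formulates the problem and contains the theorems and their proofs. Section~\ref{sec:examples} evaluates $\tau_d$ in closed form and for two model problems. Section~\ref{sec:conc} states what remains open.

\section{Problem Description}\label{sec:problem}

We first fix notation and recall the known result. We then state the interpolation problem, construct solutions, and prove that they are optimal. Throughout, the system matrices, frequencies and tangential directions lie over a field $\F$, which is $\R$ or $\C$. The lower bounds allow complex bases in both cases, unless stated otherwise.

\subsection{Projection-based reduction and subsystem transfer functions}

Constant bases $V,W\in\C^{n\times r}$ define the reduced model
\[
\wt E=W^\top EV,\quad \wt A=W^\top AV,\quad \wt N_j=W^\top N_jV,\quad \wt B=W^\top B,\quad \wt C=CV .
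\]
A tilde always marks a quantity of this model. The \emph{obliquity} of the pair is
\[
\omega(V,W)=\|V(W^\top V)^{-1}W^\top\|_2 ,
\]
with $\omega=\infty$ if $W^\top V$ is singular. A Galerkin projection, $W=\overline V$, has $\omega=1$. We call a system \emph{dissipative} if, for all $p$, the matrix $E(p)$ is Hermitian positive definite and $A(p)+A(p)^*$ is negative definite.

A \emph{word} of length $k$ is a sequence $w=(\s_1,j_1,\s_2,\dots,j_{k-1},\s_k)$ of frequencies $\s_i\in\F$ and channels $j_i\in\{1,\dots,\mu\}$. Put $\cA(s;p)=sE(p)-A(p)$ and
\[
M_w(s_1,\dots,s_k;p)=\cA(s_k;p)^{-1}N_{j_{k-1}}(p)\,\cA(s_{k-1};p)^{-1}\cdots N_{j_1}(p)\,\cA(s_1;p)^{-1}.
\]
For tangential directions $b\in\F^m$ and $c\in\F^\ell$, define
\[
H_w=CM_wB,\qquad f_w=M_wBb,\qquad g_w^\top=c^\top CM_w,\qquad e_w=c^\top(H_w-\wt H_w)b .
\]
As the channels vary, the $H_w$ are the blocks of the $k$th subsystem transfer function $H_k$. Unless stated otherwise, these functions and their derivatives are evaluated at $s_i=\s_i$ and at a fixed parameter sample $\hp$.

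For $1\le i\le k$, the $i$th \emph{cut} of $w$ is the pair formed by the prefix $w_{\le i}=(\s_1,j_1,\dots,\s_i)$ and the suffix $w_{\ge i}=(\s_i,j_i,\dots,\s_k)$. The two share the frequency $\s_i$, and together they determine $w$ and $i$.

We assume that $\cA(\s;\hp)$ is nonsingular at each frequency $\s$ in use. A pair $(V,W)$ is \emph{admissible} if $\wt E(\hp)$ and all the matrices $\wt\cA(\s;\hp)$ are nonsingular.

\subsection{Known interpolatory projections}

In this notation, the results of \cite[Corollary 1, Theorems 3 and 4]{CGB18} read as follows. They are recalled for comparison only.

\begin{theorem}[\cite{CGB18}]\label{thm:known}
Let $(V,W)$ be admissible. Suppose that $f_w\in\Ran V$ and $g_w\in\Ran W$ for all words $w$ of length at most $q$ with frequencies in $\{\s_1,\dots,\s_q\}$.
\begin{enumerate}[(a)]
\item For all these words, $H_wb=\wt H_wb$ and $c^\top H_w=c^\top\wt H_w$.
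\item The first derivatives of $e_w$ vanish if $w$ has the frequency string $(\s_1,\dots,\s_k)$, $k\le q$.
\item Let $q=2$. Suppose also that $\Ran V$ contains all first parameter derivatives of these $f_w$, or that $\Ran W$ contains those of the $g_w$. Then the parameter Hessian of $e_w$ vanishes if $w$ has the frequency string $(\s_1,\s_2)$.
\end{enumerate}
\end{theorem}

\subsection{The interpolation problem of order $d$}

Let $\Omega$ be a finite nonempty set of words. Let $P$ be the set of their prefixes and $S$ the set of their suffixes, and let $d\ge1$. An admissible pair $(V,W)$ is a \emph{solution} if
\begin{align}
H_ub&=\wt H_ub &&(u\in P),\label{right}\\
c^\top H_v&=c^\top\wt H_v &&(v\in S),\label{left}\\
\partial e_w/\partial s_i&=0 &&(w\in\Omega,\ \text{all }i),\label{freq}\\
\partial_p^\gamma e_w&=0 &&(w\in\Omega,\ |\gamma|\le d).\label{par}
\end{align}
As in \cite[Theorem 2]{CGB18}, the right conditions are imposed on leading frequencies and the left conditions on trailing ones. The case $d=2$ is Hessian matching.

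The \emph{cut graph} of $\Omega$ is the bipartite graph on disjoint copies of $P$ and $S$ whose edges are the cuts of the words in $\Omega$. A \emph{cover} is a pair of sets $P'\subseteq P$, $S'\subseteq S$ that together meet every edge. Let $h_t=\binom{\nu+t-1}{t}$ be the number of monomials of degree $t$ in $p$. For $0\le t\le d$ put
\[
\rho_t=\min\bigl\{h_t|P'|+h_{d-t}|S'| : (P',S')\text{ is a cover}\bigr\},
\]
and define
\begin{equation}\label{tau}
\tau_d=\tau_d(\Omega)=|P|+|S|+\sum_{t=1}^{d-1}\rho_t .
\end{equation}
This number does not depend on $n$ or $\ell$, nor on the inputs that enter only linearly.

We call $\Omega$ \emph{separated} if different cuts of one word never lie in the same connected component of the cut graph. This holds if all words have equal length, because the length of the prefix is then constant on each component. It also holds if no word repeats a frequency, because the shared frequency is always constant on each component. Only the lower bounds use this property.

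\subsection{Subspace conditions for interpolation of order $d$}

For linear systems the projection error is a product of a primal and a dual residual \cite{Gri97}. We apply this classical fact to all factors of a word at once.

Fix a word $w$ of length $k$ and an admissible pair with $r<n$. Let the columns of $X$ and $Y$ be bases of $\Ker W^\top$ and $\Ker V^\top$, respectively. Write $\sV=I_k\otimes V$, and define $\sW,\sX,\sY$ in the same way. Let $\sK$ be the block lower bidiagonal matrix with diagonal blocks $\cA(s_i;p)$ and subdiagonal blocks $-N_{j_i}(p)$.

\begin{lemma}\label{lem:error}
Near the interpolation point, $\sG=\sY^\top\sK^{-1}\sX$ is nonsingular,
\begin{equation}\label{schur}
\sK-\sK\sV(\sW^\top\sK\sV)^{-1}\sW^\top\sK=\sX\sG^{-1}\sY^\top ,
\end{equation}
and
\begin{equation}\label{error}
e_w=\sum_{1\le i\le i'\le k}\bigl(g_{w_{\ge i'}}^\top X\bigr)\,(\sG^{-1})_{i'i}\,\bigl(Y^\top f_{w_{\le i}}\bigr).
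\end{equation}
\end{lemma}

\begin{proof}
The matrix $\sW^\top\sK\sV$ is nonsingular by admissibility. If $\sV a+\sK^{-1}\sX a'=0$, multiplication by $\sW^\top\sK$ gives $a=0$, and then $a'=0$. So the square matrix $[\sV\ \ \sK^{-1}\sX]$ is nonsingular. Multiplying it on the left by $\sY^\top$ gives $[0\ \ \sG]$, which therefore has full row rank. Thus $\sG$ is nonsingular. Both sides of \eqref{schur} map $[\sV\ \ \sK^{-1}\sX]$ to $[0\ \ \sX]$, so they are equal.

Stack the vectors $f_{w_{\le i}}$ into $\mathsf f$ and the vectors $g_{w_{\ge i}}$ into $\mathsf g$. The only nonzero block of $\sK\mathsf f$ is the first, which is $Bb$. The only nonzero block of $\mathsf g^\top\sK$ is the last, which is $c^\top C$. Hence
\[
c^\top H_wb=\mathsf g^\top\sK\mathsf f,\qquad
c^\top\wt H_wb=\mathsf g^\top\sK\sV(\sW^\top\sK\sV)^{-1}\sW^\top\sK\mathsf f .
\]
Now \eqref{error} follows from \eqref{schur}, since $\sG$ and its inverse are block lower triangular.
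\end{proof}

\begin{theorem}\label{thm:cond}
Let $(V,W)$ be admissible, let $w$ be a word of length $k$, and let $\gamma$ be a multi-index in the variables $(s_1,\dots,s_k,p)$. Suppose that, whenever $i\le i'$ and $\alpha+\beta\le\gamma$,
\[
\partial^\alpha f_{w_{\le i}}\in\Ran V\qquad\text{or}\qquad\partial^\beta g_{w_{\ge i'}}\in\Ran W .
\]
Then $\partial^\gamma e_w=0$.
\end{theorem}

\begin{proof}
If $r=n$, the error vanishes identically. Otherwise apply the Leibniz rule to \eqref{error}. Each term contains factors $Y^\top\partial^\alpha f_{w_{\le i}}$ and $\partial^\beta g_{w_{\ge i'}}^\top X$ with $\alpha+\beta\le\gamma$, and one of them is zero.
\end{proof}

The derivative vectors may thus be assigned to $V$ at some cuts and to $W$ at others. Theorem~\ref{thm:cond} involves all pairs $i\le i'$, while the cut graph records only $i=i'$. The next lemma shows that the remaining pairs cost nothing.

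\begin{lemma}\label{lem:closed}
The minimum $\rho_t$ is attained by a cover $(P_t,S_t)$ in which $P_t$ is closed under taking prefixes.
\end{lemma}

\begin{proof}
For $Z\subseteq P$ let $\Gamma(Z)$ be its set of neighbors. It suffices to consider covers of the form $(P\setminus Z,\Gamma(Z))$, so we must maximize
\[
\delta(Z)=h_t|Z|-h_{d-t}|\Gamma(Z)| .
\]
Choose a maximizer $Z$ of largest cardinality. Fix a channel $j$ and a frequency $\s'$, and write $u^+=(u,j,\s')$. Put
\[
D=\{u\in Z: u^+\in P\setminus Z\},\qquad D^+=\{u^+:u\in D\}.
\]

Let $v'\in\Gamma(D^+)\setminus\Gamma(Z)$, and choose $u\in D$ such that $(u^+,v')$ is an edge. The preceding cut of the same word is $(u,v)$, where $v=(\s,j,v')$ and $\s$ is the last frequency of $u$. So $v\in\Gamma(Z)$. Suppose that $v$ were adjacent to some $z\in Z\setminus D$. Then $(z^+,v')$ would be an edge, so $z^+\in P$. Since $z\notin D$, this gives $z^+\in Z$ and $v'\in\Gamma(Z)$, a contradiction.

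Thus $v'\mapsto v$ maps $\Gamma(D^+)\setminus\Gamma(Z)$ injectively into $\Gamma(Z)\setminus\Gamma(Z\setminus D)$. It follows that
\[
\delta(Z\cup D^+)-\delta(Z)\ \ge\ \delta(Z)-\delta(Z\setminus D)\ \ge\ 0 .
\]
By the choice of $Z$, the set $D$ is empty. As $j$ and $\s'$ were arbitrary, $P\setminus Z$ is closed under taking prefixes.
\end{proof}

The following elementary lemma removes the usual hypothesis that the reduced pencil is invertible.

\begin{lemma}\label{lem:complete}
Let $\cV,\cW\subseteq\F^n$ be subspaces, let $1\le r\le n$, and let $\kappa>1$. Suppose that $\dim\cV+\dim\cW\le r$ or that $r=n$. Then there is an admissible pair $V,W\in\F^{n\times r}$ with $\cV\subseteq\Ran V$, $\cW\subseteq\Ran W$ and $\omega(V,W)\le\kappa$.
\end{lemma}

\begin{proof}
Write $V=[V_0\ V_1]$ and $W=[W_0\ W_1]$, where $V_0,W_0$ are fixed bases of $\cV,\cW$. Let $K\in\F^{n\times n}$ be nonsingular. Some $r$-dimensional subspace contains $K\cV+\overline{\cW}$. Choose $V_1,W_1$ so that both $KV$ and $\overline W$ are bases of this subspace. Then $W^\top KV$ is nonsingular. Hence $\det(W^\top KV)$ is a nonzero polynomial in $(V_1,W_1)$.

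Applying this to $E(\hp)$ and to each $\cA(\s;\hp)$ shows that the admissible choices of $(V_1,W_1)$ are dense. The choice made above for $K=I$ has $\omega=1$, and $\omega$ is continuous there.
\end{proof}

Take covers as in Lemma~\ref{lem:closed} for $t=1,\dots,d-1$. Let $a_u$ be the number of these $t$ with $u\in P_t$, and let $a'_v$ be the number with $v\in S_t$. Define
\begin{equation}\label{spaces}
\cV=\operatorname{span}\{\partial_p^\alpha f_u: u\in P,\ |\alpha|\le a_u\},\qquad
\cW=\operatorname{span}\{\partial_p^\beta g_v: v\in S,\ |\beta|\le a'_v\}.
\end{equation}

\begin{theorem}\label{thm:upper}
For every $\Omega$ and $d$, the two lists in \eqref{spaces} contain at most $\tau_d$ vectors in total. Moreover:
\begin{enumerate}[(a)]
\item Every admissible pair with $\cV\subseteq\Ran V$ and $\cW\subseteq\Ran W$ is a solution.
\item For every $\kappa>1$ there is a solution over $\F$ with $r\le\tau_d$ and $\omega(V,W)\le\kappa$.
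\item Suppose that the system is dissipative and all frequencies have nonnegative real part. Then Galerkin projection onto $\cV+\overline{\cW}$ is a solution with $r\le\tau_d$, and the reduced model is dissipative.
\end{enumerate}
\end{theorem}

\begin{proof}
The sequence $h_t$ is nondecreasing. So a prefix $u$ contributes
\[
1+h_1+\dots+h_{a_u}\ \le\ 1+\sum_{t:\,u\in P_t}h_t
\]
vectors. Similarly, a suffix $v$ contributes at most $1+\sum_{t:\,v\in S_t}h_{d-t}$. The sum of these bounds is $\tau_d$.

(a) We have $f_u\in\Ran V$ for all $u\in P$ and $g_v\in\Ran W$ for all $v\in S$. Theorem~\ref{thm:cond}, applied to $u$ with $\gamma=0$ and an arbitrary left direction, gives \eqref{right}. Applied to $v$ with an arbitrary right direction, it gives \eqref{left}. If $|\gamma|=1$, then $\alpha=0$ or $\beta=0$, and we obtain \eqref{freq}.

For \eqref{par}, let $w\in\Omega$, $u=w_{\le i}$ and $v=w_{\ge i'}$ with $i\le i'$. If $u\notin P_t$, then $w_{\le i'}\notin P_t$ by Lemma~\ref{lem:closed}, and so $v\in S_t$. Hence $a_u+a'_v\ge d-1$. Therefore $|\alpha|+|\beta|\le d$ implies $|\alpha|\le a_u$ or $|\beta|\le a'_v$, and Theorem~\ref{thm:cond} applies.

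(b) Combine (a) with Lemma~\ref{lem:complete} for $r=\min(n,\tau_d)$.

(c) Galerkin projection preserves both definiteness conditions. Then $\s\wt E-\wt A$ has positive definite Hermitian part whenever $\operatorname{Re}\s\ge0$. So the pair is admissible, and (a) applies.
\end{proof}

\begin{remark}
Theorem~\ref{thm:cond} and Theorem~\ref{thm:upper}(a) use only the bidiagonal form of $\sK$. They therefore hold for the structured transfer functions of \cite{BGW21}, which include second-order and delay systems. For a particular system, part (a) gives the smaller order $\max(\dim\cV,\dim\cW)$ whenever an admissible pair of that order contains $\cV$ and $\cW$.
\end{remark}

\subsection{The minimal reduced order}

The lower bounds rest on the fact that the trace of a projector equals its rank. As a first example, take $n=\nu$, $E=I$, $A=-I$ and $B(p)=C(p)^\top=p$. Every reduced transfer function is $p^\top\Pi p/(s+1)$ for a projector $\Pi$ of rank $r$. Its parameter Hessian has trace $2r/(s+1)$, so Hessian matching forces $r=n$. We now build a bilinear system of order $\tau_d$ in which a combination of the interpolation errors measures $n-r$ in the same way.

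\begin{theorem}\label{thm:lower}
Let $\Omega$ be separated, $d\ge1$ and $1\le\kappa<\infty$. There are a dissipative system over $\F$ of order $n=\tau_d$ and directions $b,c$ such that a solution $(V,W)$ must have $r=\tau_d$ in each of the following cases:
\begin{enumerate}[(i)]
\item $d\le2$;
\item $\omega(V,W)\le\kappa$;
\item $V$ and $W$ are real and $\wt E(p)$ is nonsingular for every $p\in\R^\nu$.
\end{enumerate}
\end{theorem}

We need two lemmas. The first is a block version of the classical fact that catalecticant matrices of a general form have maximal rank \cite{IK99}. It uses K\H{o}nig's theorem \cite{LP86}: in a finite bipartite graph, a largest matching and a smallest vertex cover have the same size.

\begin{lemma}\label{lem:dual}
Let $\Omega$ be separated. There are real linear functionals $L_w$, $w\in\Omega$, on the forms of degree $d$ in $p$ with the following property. For each $0\le t\le d$ there are vectors $\phi^t_u(p)$, $u\in P$, and $\psi^t_v(p)$, $v\in S$, of length $\rho_t$, whose entries are real forms of degrees $t$ and $d-t$ respectively, such that
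\[
\sum_{w\in\Omega}\sum_iL_w\bigl(\phi^t_{w_{\le i}}(\psi^t_{w_{\ge i}})^\top\bigr)=I_{\rho_t}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal H_t$ be the matrix with rows $(u,\alpha)$, $u\in P$, $|\alpha|=t$, and columns $(v,\beta)$, $v\in S$, $|\beta|=d-t$. Its entry is $L_w(p^{\alpha+\beta})$ if $(u,v)$ is a cut of $w\in\Omega$, and zero otherwise. It is block diagonal over the components of the cut graph. Likewise, $\rho_t$ is a sum of contributions from the components.

Fix $t$ and a component with contribution $\rho$. Replace each prefix by $h_t$ copies, each suffix by $h_{d-t}$ copies, and each edge by all edges between the copies of its ends. A smallest vertex cover of this graph contains all copies of a vertex or none, so it has size $\rho$. By K\H{o}nig's theorem there is a list of $\rho$ edges $(u_\iota,v_\iota)$ of the component, possibly with repetitions, in which each prefix occurs at most $h_t$ times and each suffix at most $h_{d-t}$ times.

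Choose points $\theta_1,\dots,\theta_\rho\in\R^\nu$. Let $L_w$ be the sum of the evaluations at those $\theta_\iota$ for which $(u_\iota,v_\iota)$ is a cut of $w$. Since $\Omega$ is separated, distinct edges of the component belong to distinct words. So the block of $\mathcal H_t$ equals
\[
\sum_{\iota=1}^\rho\bigl(\mathbf e_{u_\iota}\otimes\mathbf m_t(\theta_\iota)\bigr)\bigl(\mathbf e_{v_\iota}\otimes\mathbf m_{d-t}(\theta_\iota)\bigr)^\top ,
\]
where $\mathbf e$ denotes a coordinate vector and $\mathbf m_t$ lists the monomials of degree $t$. The values of $\mathbf m_t$ span $\R^{h_t}$, so its values at $h_t$ or fewer generic points are independent. The same holds for $\mathbf m_{d-t}$. For generic points, both families of factors are therefore independent, and the block has rank $\rho$.

Thus, for each $t$ and each component, some minor of the required size is a nonzero polynomial in the coefficients of the $L_w$. Choose real $L_w$ at which none of these finitely many polynomials vanishes. Then $\operatorname{rank}\mathcal H_t\ge\rho_t$, so $U\mathcal H_tU'^\top=I_{\rho_t}$ for some real matrices $U,U'$. Use the column $(u,\alpha)$ of $U$ as the coefficient of $p^\alpha$ in $\phi_u^t$, and the column $(v,\beta)$ of $U'$ as the coefficient of $p^\beta$ in $\psi_v^t$.
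\end{proof}

From now on $\hp=0$. We apply $L_w$ to a smooth complex function by applying it, complex-linearly, to the Taylor term of degree $d$ at $0$. Stack the $\phi_u^t$ and the $\psi_v^t$ over any set of \emph{levels} $t$ into vectors $\phi_u$ and $\psi_v$. Products from different levels do not have degree $d$, so
\begin{equation}\label{dual}
\sum_{w\in\Omega}\sum_iL_w\bigl(\phi_{w_{\le i}}\psi_{w_{\ge i}}^\top\bigr)=I .
\end{equation}

\begin{lemma}\label{lem:basis}
There are real constant data $(A_1,N_{1,j},b_1)$ of order $|P|$, with $E=I$ and $Bb=b_1$, whose vectors $\xi_u:=f_u$, $u\in P$, are defined and form a basis. There are real constant data $(A_3,N_{3,j},c_3)$ of order $|S|$, with $E=I$ and $C^\top c=c_3$, whose vectors $\eta_v:=g_v$, $v\in S$, are defined and form a basis. Both $A_1$ and $A_3$ can be taken to have negative definite symmetric part.
\end{lemma}

\begin{proof}
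The determinant of $[\xi_u]_{u\in P}$ is a rational function of the data. We show that it is not identically zero. Index the coordinates by $P$. Put $A_1\mathbf e_u=(\s-\delta)\mathbf e_u$, where $\s$ is the last frequency of $u$. Let $b_1$ be the sum of the $\mathbf e_u$ with $u$ of length one. Let $N_{1,j}\mathbf e_u$ be the sum of the $\mathbf e_{(u,j,\s')}$ with $(u,j,\s')\in P$.

As $\delta\to0$, the matrix $\delta(\s I-A_1)^{-1}$ tends to the coordinate projector onto the words ending in $\s$. Hence $\delta^k\xi_u\to\mathbf e_u$ for $u$ of length $k$, and the determinant is nonzero for small $\delta\ne0$. A nonzero rational function is defined and nonzero somewhere in every nonempty open set of real data. We take the set where $A_1+A_1^\top$ is negative definite. The second statement follows by reversing the words and transposing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
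\emph{The system.} Use the levels $1,\dots,d-1$ in \eqref{dual}. Choose $\lambda>0$ such that $\s+\lambda\ne0$ for all frequencies. Put $\widehat\psi_v=(\s+\lambda)\psi_v$, where $\s$ is the first frequency of $v$. By Lemma~\ref{lem:basis}, the equations
\[
A_{21}(p)\,\xi_u=\phi_u(p)\quad(u\in P),\qquad A_{32}(p)^\top\eta_v=\widehat\psi_v(p)\quad(v\in S)
\]
define polynomial matrices, and these vanish at $p=0$. For $\eps>0$ and $p$ near $0$, let $E=I$ and
\begin{equation}\label{test}
A(p)=\begin{bmatrix}A_1&0&0\\ \eps A_{21}(p)&-\lambda I&0\\0&\eps A_{32}(p)&A_3\end{bmatrix},\quad
N_j=\begin{bmatrix}N_{1,j}&0&0\\0&0&0\\0&0&N_{3,j}\end{bmatrix},\quad
Bb=\begin{bmatrix}b_1\\0\\0\end{bmatrix},\quad
C^\top c=\begin{bmatrix}0\\0\\c_3\end{bmatrix}.
\end{equation}
The order is $n=\tau_d$. Take $C=I_n$ and $B=[I_n\ 0]$, with zero columns added only if they are needed to have $m\ge\mu$.

To define the system for all $p$, multiply $A_{21}$ and $A_{32}$ by a smooth compactly supported function equal to $1$ near $0$. Let $E(p)$ be a smooth function of $p_1$ with real symmetric positive definite values. Choose it equal to $I$ near $0$ and passing through a dense sequence of such matrices, which is possible because they form a convex set. For small $\eps$ the system is dissipative.

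\emph{The trace identity.} Suppose that $(V,W)$ is a solution with $r<n$. Split $X$ and $Y$ into three block rows according to \eqref{test}. Since $C$ is injective, \eqref{right} gives $f_u\in\Ran V$ at $p=0$. Since $B$ is surjective, \eqref{left} gives $g_v\in\Ran W$ at $p=0$. By Lemma~\ref{lem:basis},
\begin{equation}\label{forced}
Y_1=0,\qquad X_3=0 .
\end{equation}
At $p=0$ the three parts of the state are uncoupled. So \eqref{forced} implies that, for each word,
\[
\sG|_{p=0}=\diag\bigl((\s_i+\lambda)^{-1}Y_2^\top X_2\bigr)_{i=1}^k .
\]
By Lemma~\ref{lem:error}, $Y^\top X=Y_2^\top X_2$ is nonsingular. Normalize the bases so that $X^*X=I$ and $Y^\top X=I_{n-r}$. Then $XY^\top$ is the projector onto $\Ker W^\top$ along $\Ran V$. Therefore
\begin{equation}\label{norm}
\tr(X_2Y_2^\top)=n-r,\qquad \|Y\|_2=\|XY^\top\|_2\le1+\omega(V,W).
\end{equation}

For the $i$th cut $(u,v)$ of a word and for $p$ near $0$, forward substitution gives
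\begin{equation}\label{states}
f_u(p)=\begin{bmatrix}\xi_u\\ \eps(\s_i+\lambda)^{-1}\phi_u(p)\\ \eps^2(*)\end{bmatrix},\qquad
g_v(p)=\begin{bmatrix}\eps^2(*)\\ \eps\psi_v(p)\\ \eta_v\end{bmatrix},
\end{equation}
where each $(*)$ is bilinear in $A_{21}(p)$ and $A_{32}(p)$. Insert this in \eqref{error}, use \eqref{forced}, and expand $\sG^{-1}$ in a Neumann series about its value at $p=0$. For $p$ near $0$ we obtain
\begin{equation}\label{expand}
e_w(p)=\eps^2\sum_i\psi_{w_{\ge i}}^\top X_2Y_2^\top\phi_{w_{\le i}}+\sum_{\iota\ge3}\eps^\iota R_{w,\iota}(p).
\end{equation}
Here $R_{w,\iota}$ is homogeneous of degree $\iota$ in the entries of $A_{21}(p)$ and $A_{32}(p)$. Its coefficients are polynomials in $X,Y$ that do not depend on $\eps$. In particular $R_{w,\iota}=O(|p|^\iota)$, so $L_w(R_{w,\iota})=0$ for $\iota>d$.

By \eqref{par}, $L_w(e_w)=0$. Apply $L_w$ to \eqref{expand} and sum over $w$. By \eqref{dual} and \eqref{norm},
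\begin{equation}\label{trace}
0=(n-r)+\sum_{\iota=3}^d\eps^{\iota-2}\pi_\iota(X,Y),\qquad \pi_\iota=\sum_{w\in\Omega}L_w(R_{w,\iota}).
\end{equation}

\emph{Case (i).} The sum in \eqref{trace} is empty, which contradicts $r<n$.

\emph{Case (ii).} There are finitely many values of $r$. For each of them, the polynomials $\pi_\iota$ are bounded on the set $\|X\|_2\le1$, $\|Y\|_2\le1+\kappa$. So we can fix $\eps$ in advance such that the sum in \eqref{trace} has modulus less than $1$ on these sets. This contradicts $n-r\ge1$.

\emph{Case (iii).} We show that $\Ran V=\Ran W$. Then $\omega=1$ and case (ii) applies. By the singular value decomposition, the two ranges have orthonormal bases $\mathbf v_i$ and $\mathbf w_i$ such that the spaces $\operatorname{span}\{\mathbf v_i,\mathbf w_i\}$ are mutually orthogonal. Let $K$ be symmetric positive definite and leave each of these spaces invariant. In these bases $W^\top KV$ is diagonal, with entries $\mathbf w_i^\top K\mathbf v_i$. Such an entry is nonzero if $\mathbf v_i,\mathbf w_i$ are parallel. Otherwise it can be given either sign, by prescribing the Gram matrix of $\mathbf v_i,\mathbf w_i$ with respect to $K$.

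So if the ranges differ, $\det(W^\top KV)$ takes both signs. By density, $\det\wt E(p)$ takes both signs as well. It then vanishes at some $p$, contrary to the hypothesis.
\end{proof}

In the next statement $\Omega$, $d$, $\mu$ and $\nu$ are fixed. The systems range over all $n,m,\ell$ and all directions $b,c$.

\begin{corollary}\label{cor:exact}
Let $\Omega$ be separated. Then $\tau_d$ is the least integer $\tau$ for which any one of the following statements holds.
\begin{enumerate}[(a)]
\item Every system has subspaces $\cV,\cW$ with $\dim\cV+\dim\cW\le\tau$ such that every admissible pair containing them is a solution.
\item (For $d\le2$.) Every system has a solution with $r\le\tau$.
\item (For any fixed $1<\kappa<\infty$.) Every system has a solution with $r\le\tau$ and $\omega\le\kappa$.
\item (For $\F=\R$ and nonnegative frequencies.) Every dissipative system has a real solution with $r\le\tau$ and with $\wt E(p)$ nonsingular for all $p$.
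\end{enumerate}
\end{corollary}

\begin{proof}
Each statement holds for $\tau=\tau_d$ by Theorem~\ref{thm:upper}. Theorem~\ref{thm:lower} shows that (b)--(d) fail for smaller $\tau$. If (a) held for $\tau=\tau_d-1$, Lemma~\ref{lem:complete} would give (c) for the same $\tau$.
\end{proof}

The system \eqref{test} has many inputs and outputs, and for $d\ge3$ Theorem~\ref{thm:lower} restricts the projection. Neither feature is needed for the leading term in $\nu$.

\begin{theorem}\label{thm:asym}
Fix a separated $\Omega$ and $d\ge2$. As $\nu\to\infty$, there are systems with $\ell=1$ and $m=\mu$ for which every admissible pair that satisfies \eqref{par} has $r\ge(1-o(1))\,\tau_d$.
\end{theorem}

\begin{proof}
Let $a=\lfloor d/2\rfloor$. Since $\rho_t\le\min(h_t|P|,h_{d-t}|S|)$, the levels other than $a$ and $d-a$ contribute $O(\nu^{a-1})$ to $\tau_d$. If $d$ is even, $\rho_a$ is $h_a$ times the size of a smallest cover. If $d$ is odd and $\nu$ is large, then $\rho_a=h_a|P|$ and $\rho_{a+1}=h_a|S|$, because $h_{a+1}/h_a\to\infty$. In both cases $\tau_d$ is asymptotic to a positive constant times $h_a$.

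Write $p=(p',\theta)$ with $\theta\in\R^{\nu_0}$. Build \eqref{test} in the parameters $p'$, using only the levels in $\{a,d-a\}$ and taking $\eps=1$ and $E=I$. Let $C$ be the single row $(0,0,c_3^\top)$ and $c=1$. Choose $B$ with $\mu$ columns and $Bb$ as in \eqref{test}.

There are $O(\nu^a)$ matrix units whose row lies in the third block or whose column lies in the first. With a suitable $\nu_0=O(\nu^{a/(a+1)})$, we can assign to each such unit $J_\gamma$ its own monomial $\theta^\gamma$ of degree $a+1$. Add $\sum_\gamma\theta^\gamma J_\gamma$ to $A$. Since $\nu_0=o(\nu)$, the order is $n=(1-o(1))\tau_d$. Suppose that an admissible pair with $r<n$ satisfies \eqref{par}.

The coefficient of $\theta^\gamma$ in the Taylor expansion of $e_w$ is
\[
\sum_i\Bigl(g_{w_{\ge i}}^\top J_\gamma f_{w_{\le i}}-(W\wt g_{w_{\ge i}})^\top J_\gamma V\wt f_{w_{\le i}}\Bigr),
\]
where all vectors are taken at $(p',0)$. By \eqref{par} this is $O(|p'|^{d-a})$. Collect these relations, for the units with row in the third block, into one matrix relation, and multiply it on the right by $Y$. The reduced terms drop out, and \eqref{states} leaves
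\[
\sum_i\eta_{w_{\ge i}}\,f_{w_{\le i}}^\top Y=O(|p'|^{d-a}).
\]
The $\eta_v$ are constant and independent. The units with column in the first block give a symmetric relation. Hence
\begin{equation}\label{jets}
Y^\top f_u=O(|p'|^{d-a})\quad(u\in P),\qquad X^\top g_v=O(|p'|^{d-a})\quad(v\in S).
\end{equation}
In particular \eqref{forced} holds. As before, $Y_2^\top X_2$ is nonsingular, and restricting to $\theta=0$ gives \eqref{trace}.

If $d=2a$, the entries of $A_{21}$ and $A_{32}$ are forms of degree $a$. Then $R_{w,\iota}$ has degree $\iota a>d$ for $\iota\ge3$. So all $\pi_\iota$ vanish, and \eqref{trace} contradicts $r<n$.

If $d=2a+1$, compare the terms of degree $a$ in \eqref{jets}. They involve only the $\phi_u^a$ and the $\psi_v^{a+1}$. By Lemma~\ref{lem:dual}, the coefficient vectors of these span the coordinates of level $a$ and of level $a+1$, respectively. So the rows of $Y_2$ at level $a$ vanish, as do the rows of $X_2$ at level $a+1$. Then $Y_2^\top X_2=0$, again a contradiction.
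\end{proof}

Finally, for a single subsystem $H_1$ or $H_2$, the restriction on the projection can be dropped for all $d$ and $\nu$. The second case is the setting of Theorem~\ref{thm:known}(c).

\begin{theorem}\label{thm:short}
Let $\Omega=\{(\s_1)\}$, or let $\Omega=\{(\s_1,j,\s_2):1\le j\le\mu\}$ with $\s_1\ne\s_2$. For every $d\ge1$ there is a system of order $\tau_d$ that has no solution with $r<\tau_d$. In the first case the system is linear, with one input and one output.
\end{theorem}

\begin{proof}
In the first case $\rho_0=\rho_d=1$, so stacking all levels $0,\dots,d$ gives vectors $\phi,\psi$ of length $n=\tau_d$. Take $E=I$, $A=-\lambda I$, $B=\phi(p)$ and $C=\psi(p)^\top$. With $\Pi=V(W^\top V)^{-1}W^\top$, the error is $\psi^\top(I-\Pi)\phi/(\s_1+\lambda)$. By \eqref{dual}, $L_w(e_w)=(n-r)/(\s_1+\lambda)$. Hence $r=n$.

In the second case, keep the values at $p=0$ of the system in Theorem~\ref{thm:lower}, and change the couplings as follows. Regard $\xi_u$, $\phi_u$, $\widehat\psi_v$ and $\eta_v$ as vectors of length $n$ supported in their blocks. Choose $\zeta$ in the first block with $\zeta^\top\xi_{(\s_1)}=1$, and $\chi$ in the third block with $\eta_{(\s_2)}^\top\chi=1$. For $w=(\s_1,j,\s_2)$ set
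\begin{gather*}
\cA(\s_1;p)=\cA(\s_1;0)-\phi_{(\s_1)}\zeta^\top,\qquad
\cA(\s_2;p)=\cA(\s_2;0)-\chi\widehat\psi_{(\s_2)}^\top,\\
N_j(p)=N_j(0)+\phi_w\zeta^\top+\chi\widehat\psi_w^\top .
\end{gather*}
Since $\s_1\ne\s_2$, this determines $A(p)$ and a unit lower triangular $E(p)$. For the word $w$ we have $\sK=\sK_0-\Phi\mathsf z^\top-\mathsf x\Psi^\top$, where the subscript $0$ denotes the value at $p=0$ and
\[
\Phi=\begin{bmatrix}\phi_{(\s_1)}\\ \phi_w\end{bmatrix},\qquad
\Psi=\begin{bmatrix}\widehat\psi_w\\ \widehat\psi_{(\s_2)}\end{bmatrix},\qquad
\mathsf z=\begin{bmatrix}\zeta\\0\end{bmatrix},\qquad
\mathsf x=\begin{bmatrix}0\\ \chi\end{bmatrix}.
\]

Let $(V,W)$ be a solution with $r<n$. Then \eqref{forced} holds, and we normalize $X,Y$ as before. Put $\sR=\sV(\sW^\top\sK_0\sV)^{-1}\sW^\top$. This matrix is block lower triangular, so $\mathsf z^\top\sR\mathsf x=0$. By \eqref{forced}, $\sR\sK_0\mathsf f_0=\mathsf f_0$ and $\mathsf g_0^\top\sK_0\sR=\mathsf g_0^\top$. The lifted reduced state $\mathsf y=\sV\wt{\mathsf f}$ therefore satisfies
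\[
\mathsf y=\mathsf f_0+\sR\Phi\,(\mathsf z^\top\mathsf y)+\sR\mathsf x\,(\Psi^\top\mathsf y),
\qquad c^\top\wt H_wb=\mathsf g_0^\top\sK_0\mathsf y=\Psi^\top\mathsf y .
\]
Here we used $\mathsf g_0^\top\sK_0\mathsf f_0=\mathsf g_0^\top\Phi=0$ and $\mathsf g_0^\top\mathsf x=1$. Since $\mathsf z^\top\mathsf f_0=1$ and $\Psi^\top\mathsf f_0=0$, solving for the two scalars gives
\[
c^\top\wt H_wb=\frac{\Psi^\top\sR\Phi}{(1-\mathsf z^\top\sR\Phi)(1-\Psi^\top\sR\mathsf x)} .
\]
The denominator is $1+O(|p|)$. The same computation with $\sK_0^{-1}$ in place of $\sR$ gives $c^\top H_wb=\Psi^\top\sK_0^{-1}\Phi$, which is a form of degree $d$. So \eqref{par} implies $\Psi^\top(\sK_0^{-1}-\sR)\Phi=O(|p|^{d+1})$. By \eqref{schur} at $p=0$, the left side equals $\sum_i\psi_{w_{\ge i}}^\top X_2Y_2^\top\phi_{w_{\le i}}$, with $\phi_u,\psi_v$ of their original length. Applying $L_w$ and summing over $w$ gives $n-r=0$, a contradiction.
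\end{proof}

\begin{remark}
For a parametric linear system at one frequency, the exact worst-case order is thus
\[
\tau_d=\binom{\nu+\lfloor d/2\rfloor}{\nu}+\binom{\nu+\lceil d/2\rceil-1}{\nu}.
\]
The same sum of catalecticant ranks is the bound of Bernardi and Ranestad \cite{BR13} for the cactus rank of a form.
\end{remark}

\section{Examples}\label{sec:examples}

We evaluate \eqref{tau} for the sets of interpolation data that occur in \cite{CGB18,BGW21}, and then for the two model problems of \cite{CGB18}. All numbers below are counts obtained from the formulas; no simulations are involved.

\subsection{Closed formulas}

A complete bipartite component with $x$ prefixes and $y$ suffixes contributes
\[
T_d(x,y)=x+y+\sum_{t=1}^{d-1}\min(xh_t,\,yh_{d-t})
\]
to $\tau_d$. In particular, $T_2(x,y)=x+y+\nu\min(x,y)$. Let $\s_1,\dots,\s_q$ be distinct, and allow all channels.

Let $\Omega_A$ consist of the words with frequency string $(\s_1,\dots,\s_q)$. It describes the single subsystem $H_q$. Let $\Omega_B$ consist of the words with strings $(\s_1,\dots,\s_k)$, $k\le q$. It describes the first $q$ subsystems. Both sets are separated, with one complete bipartite component for each frequency. Hence
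\[
\tau_d(\Omega_A)=\sum_{i=1}^qT_d(\mu^{i-1},\mu^{q-i}),\qquad
\tau_d(\Omega_B)=\sum_{i=1}^qT_d(\mu^{i-1},\,1+\mu+\dots+\mu^{q-i}).
\]
For $\mu=1$ and $d=2$, the second formula is the one quoted in Section~\ref{sec:intro}.

Let $\Omega_C$ consist of all words of length at most $q$ over these frequencies, in any order and with repetitions. Its words of length exactly $q$ form a separated set with the same prefixes and suffixes. That set has one complete bipartite component for each cut position and each shared frequency. At each level it has an optimal cover that consists, for some $i_0$, of the prefixes of length at most $i_0$ and the suffixes of length at most $q-i_0$. This cover also meets every cut of every shorter word. So the two sets have the same $\tau_d$, namely
\[
\tau_d(\Omega_C)=q\sum_{i=1}^qT_d\bigl((q\mu)^{i-1},(q\mu)^{q-i}\bigr).
\]
A solution for $\Omega_C$ is a solution for the subset. Therefore Theorems~\ref{thm:lower} and~\ref{thm:asym} and Corollary~\ref{cor:exact} hold for $\Omega_C$ as well.

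\subsection{The RC circuit and the advection-diffusion equation}

The RC circuit of \cite{CGB18} has $\mu=\nu=1$. The advection-diffusion model has $\nu=4$ and four inputs, of which $\mu=2$ enter bilinearly. Table~\ref{tab} lists the number of vectors prescribed in $V$ and $W$ together, for one parameter sample.

\begin{table}[h]
\centering
\begin{tabular}{|l|c||c|c|ccc|}
\hline
Model & $q$ & Count \eqref{old} & $\tau_2(\Omega_C)$ & $\tau_2(\Omega_B)$ & $\tau_3(\Omega_B)$ & $\tau_4(\Omega_B)$\\
\hline
RC circuit & 2 & 18 & 16 & 7 & 9 & 11\\
RC circuit & 3 & 117 & 93 & 12 & 15 & 18\\
Advection-diffusion & 2 & 60 & 36 & 15 & 33 & 55\\
Advection-diffusion & 3 & 774 & 354 & 34 & 66 & 122\\
\hline
\end{tabular}
\caption{Number of prescribed basis vectors. The count \eqref{old} is for Hessian matching.}
\label{tab}
\end{table}

Consider the advection-diffusion model with $q=2$. The Hessians of $H_1(\s_1)$ and $H_2(\s_1,\s_2)$ are matched tangentially by any admissible pair with
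\[
f_{(\s_1)},\ \partial_{p_i}f_{(\s_1)},\ f_{(\s_1,j,\s_2)}\in\Ran V,\qquad
g_{(\s_1)},\ g_{(\s_2)},\ \partial_{p_i}g_{(\s_2)},\ g_{(\s_1,j,\s_2)}\in\Ran W,
\]
for $i\le4$ and $j\le2$. These are $15$ vectors instead of $60$, and only vectors of the linear subsystem are differentiated. With $55$ vectors one matches all parameter derivatives up to order four.

\section{Conclusions and Future Work}\label{sec:conc}

We gave subspace conditions that match parameter derivatives of any order for any finite set of subsystem data. For separated data, and for all orderings of a set of frequencies, these conditions use the least possible number $\tau_d$ of vectors. For gradients and Hessians, $\tau_d$ is also the exact worst-case reduced order among all Petrov--Galerkin projections. For every $d$ it is the exact order among projections of bounded obliquity, and among real, everywhere well-posed projections of dissipative systems.

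Three questions remain. First, for $d\ge3$ and unrestricted projections, we proved exact optimality only for the data of Theorem~\ref{thm:short}. For other separated data we proved it only asymptotically in $\nu$. Second, the exact lower bounds for bilinear data use systems of order $\tau_d$ with many inputs and outputs, so the optimum for prescribed $n$, $m$ and $\ell$ may be smaller. Third, we do not know whether $\tau_d$ is optimal for arbitrary sets of words.

\end{document}
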